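# MIMO Multiway Relaying with Clustered Full Data Exchange: The Exact Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

***Abstract*—We determine the degrees of freedom (DoF) capacity of the multiple-input multiple-output (MIMO) multiway relay channel with clustered full data exchange. The network has $L$ clusters of $K$ users, with $M$ antennas per user and $N$ at the relay. For every $(L,K,M,N)$ and almost every constant channel, the DoF capacity is the value of an explicit linear program in three variables. The converse applies to arbitrary codes, including those that use feedback. In particular, the cut-set bound is tight if and only if $\frac MN\le\frac1{(L-1)K+1}$ or $\frac MN\ge\frac{(K-1)L+1}{KL}$, and the DoF capacity per user is $\frac{MN}{N+(L-1)M}$ whenever $KM(N-M)\ge N^2$. For $L=2$, and for the multipair case $K=2$, we obtain closed forms at all antenna ratios.**

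## I. Introduction

Physical-layer network coding lets a relay forward combinations of messages, which the users resolve with the help of their own data. The multiway relay channel (mRC) [2] extends this idea from two users to clusters of users. With multiple antennas, signal space alignment [3] reduces the number of relay dimensions that the combinations occupy.

Yuan [1] studied the MIMO mRC with *clustered full data exchange*, where every message is wanted by all other members of its cluster. His main theorem [1, Theorem 7] is a piecewise linear lower bound on the DoF. It meets the cut-set bound for $\frac MN\le\frac1{LK-1}$ and $\frac MN\ge\frac{(K-1)L+1}{KL}$, and the range in between was left open. Ding, Yuan and Liew [4] later designed beamformers for this model numerically.

More is known for $K=2$, the multipair two-way relay channel. The cases of two and three pairs are settled [5], [6], and the general case is raised in [7]. Liu and Tao [8] found the DoF for $\frac NM\le2+\frac2L$ and $\frac NM\ge2L-2$.

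The downlink is also related to the compound broadcast channel [9]. With single-antenna receivers and at least $N$ states per receiver, that channel has $\frac N{N+L-1}$ DoF per message [10], [11]. The multi-antenna expression $\frac{MN}{N+(L-1)M}$ is known from X networks [12]. To our knowledge, no general converse matching an achievable scheme was available for the model of [1].

In this paper, we close the gap for every $(L,K,M,N)$. We associate with the downlink a polytope that records the dimensions of its aligned subspaces. We show that the entropies of any code lie asymptotically in this polytope. We then show that every point of the polytope satisfying two counting constraints is achievable. For this purpose the constant channel is written as a value of a rational matrix function, and the subspace dimensions are converted into polynomial degrees.

Several ingredients come from earlier work. The polytope is computed by Schofield's theory of quiver representations [13]. Our entropy inequality adapts the critical-subspace induction of Bennett, Carbery, Christ and Tao [14]. The work closest in spirit is that of Sun [15], who uses the geometry of star quivers to match an entropy converse with an alignment scheme in distributed linear computation. Monomial signaling is due to [16], [17], and its use for decoding integer combinations to [18]. Separating polynomial interference from signals with poles resembles cross subspace alignment [19]. The new steps are the entropy inequality for the two-level structure of the mRC and the construction that attains it.

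Section II gives the model. Section III presents the case of $L=2$ and $K=3$. Section IV states and proves the general result, and Section V concludes. Auxiliary lemmas are collected in Appendix A.

## II. Preliminaries

### A. Notation

Bold letters denote vectors and matrices, $(\cdot)^+=\max(\cdot,0)$, and $\mathrm{conv}$ denotes the convex hull. For a complex vector, $\lfloor\cdot\rfloor$ rounds down all real and imaginary parts. A property is *generic* if it holds outside a proper algebraic subset, and hence almost everywhere. Entropy and differential entropy are denoted by $H$ and $h$.

### B. System Model

Let $L,K\ge2$. User $k$ of cluster $j$ is called user $(j,k)$. At time $t$, the relay and the users receive

$$\mathbf y_R(t)=\sum_{j,k}\mathbf H_{jk}\mathbf x_{jk}(t)+\mathbf z_R(t),\qquad \mathbf y_{jk}(t)=\mathbf G_{jk}\mathbf x(t)+\mathbf z_{jk}(t). \tag{1}$$

Here $\mathbf x(t)$ is the relay's input, $\mathbf H_{jk}\in\mathbb C^{N\times M}$, and $\mathbf G_{jk}\in\mathbb C^{M\times N}$ (written $\mathbf G_{jk}^T$ in [1]). The noise is white complex Gaussian with unit variance. All nodes are full duplex and have average power at most $P$. The channel matrices are drawn once from a distribution with a density and are known to all nodes.

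The messages $W_{jk}$ are independent and uniform, with rates $R_{jk}$. Each user decodes the other $K-1$ messages of its cluster. A node's input may depend on its own message, if any, and on its past outputs.

The converse uses only that the downlink noise at time $t$ is independent of the messages, of $\mathbf x(1),\dots,\mathbf x(t)$, and of the earlier downlink outputs, taken jointly. It therefore also covers the frame-wise relay processing of [1].

### C. Subspace Configurations

A *configuration* is a family of subspaces $X=(\mathcal V,\{\mathcal A_j\},\{\mathcal B_{jk}\})$ such that

$$\mathcal A_j\subseteq\mathcal V\subseteq\mathbb C^N,\qquad \mathbf G_{jk}\mathcal A_j\subseteq\mathcal B_{jk}\subseteq\mathbb C^M. \tag{2}$$

Its *profile* is

$$(v,a,b)=\Big(\dim\mathcal V,\ \frac1L\sum_j\dim\mathcal A_j,\ \frac1{LK}\sum_{j,k}\dim\mathcal B_{jk}\Big).$$

We write $d=v-a$. One may think of $\mathcal V$ as the relay's signal space, of $\mathcal A_j$ as the part unwanted by cluster $j$, and of $\mathcal B_{jk}$ as the interference space of user $(j,k)$.

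### D. Degrees of Freedom

User $(j,k)$ decodes at rate $C_{jk}=\sum_{k'\ne k}R_{jk'}$. Let $C(P)$ be the supremum of $\frac1{LK}\sum_{j,k}C_{jk}$ over all rate tuples achievable with vanishing error probability. The *DoF capacity per user* is

$$d^*=\lim_{P\to\infty}\frac{C(P)}{\log P}.$$

Our proof shows that this limit exists almost surely. The normalization is that of $d_{\text{user}}$ in [1], so the total DoF is $LKd^*$ and the cut-set bound reads $d^*\le\min(M,N/L)$.

## III. The Case of $L=2$ and $K=3$

### A. Preliminary Discussions

Suppose that a configuration is to deliver $d$ streams to each cluster. The relay needs room for $Ld$ streams, and each user needs room for $d$ streams beside its interference. Thus we require

$$Ld\le v,\qquad b+d\le M. \tag{3}$$

Table I lists four profiles that meet (3) with equality.

TABLE I. PROFILES FOR $L=2$ AND $K=3$

| $(M,N)$ | $(v,a,b)$ | $d$ | DoF per user in [1] |
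|---|---|---|---|
| $(1,4)$ | $(2,1,0)$ | $1$ | $4/5$ |
| $(4,9)$ | $(6,3,1)$ | $3$ | $3$ |
| $(3,5)$ | $(4,2,1)$ | $2$ | $9/5$ |
| $(5,6)$ | $(6,3,2)$ | $3$ | $3$ |

For example, let $(M,N)=(3,5)$. The nullspaces of the three downlink matrices of cluster $j$ are planes in $\mathbb C^5$, so we can pick a nonzero vector from each with sum zero. These vectors span a plane $\mathcal A_j$ that occupies one dimension at each user of the cluster.

### B. Main Result

*Theorem 1:* For $L=2$, $K=3$ and almost every channel,

$$d^*=\min\left(M,\ \frac{\max(3M,N)}4,\ \frac{\max(2M,N)}3,\ \frac{\max(3M,2N)}5,\ \frac N2\right).$$

This is a special case of Corollaries 5 and 6 below. It strictly exceeds the bound of [1, Theorem 3] for $\frac MN\in(\frac15,\frac13)\cup(\frac12,\frac23)$, and it proves that bound optimal at all other ratios.

## IV. Generalization to Arbitrary $L$ and $K$

In general, single configurations do not suffice. We will show that (3) need only hold for a convex combination of profiles. Time sharing does not give this, since the individual configurations may violate (3) and be undecodable.

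### A. Definitions

For triples $\beta=(v,a,b)$ and $\beta'=(v',a',b')$, let

$$\langle\beta,\beta'\rangle=vv'+Laa'+LKbb'-Lav'-LKab'. \tag{4}$$

*Definition 1:* For $\alpha\in\mathbb Z_{\ge0}^3$, define the finite set $\mathcal S(\alpha)$ recursively. It consists of $\alpha$ and of those integer triples $\beta\ne\alpha$, with $0\le\beta\le\alpha$ componentwise, for which

$$\langle\gamma,\alpha-\beta\rangle\ge0\quad\text{for all }\gamma\in\mathcal S(\beta).$$

*Definition 2:* Let $\mathcal P=\mathrm{conv}\,\mathcal S(N,N,M)$, and let

$$D=\max\{\,v-a:\ (v,a,b)\in\mathcal P,\ \ L(v-a)\le v,\ \ b+v-a\le M\,\}. \tag{5}$$

Thus $D$ is a rational number computed from $(L,K,M,N)$ in finitely many steps. By Lemma 10 in Appendix A, $\mathcal P$ is the convex hull of the profiles of a generic downlink.

The proofs use the quiver (directed graph) with vertices $0$, $j$, $(j,k)$ and arrows $j\to0$ and $j\to(j,k)$. A *representation* places a vector space at each vertex and a linear map on each arrow. A *subrepresentation* is a family of subspaces respected by these maps. The downlink is the representation with spaces $\mathbb C^N,\mathbb C^N,\mathbb C^M$ and maps $\mathbf I$ and $\mathbf G_{jk}$. Its subrepresentations are exactly the configurations.

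### B. Main Result

The following two lemmas are proved in Subsections IV-C and IV-D.

*Lemma 2:* For a generic downlink and any uplink, $\limsup_{P\to\infty}C(P)/\log P\le D$.

*Lemma 3:* For almost every channel, $\liminf_{P\to\infty}C(P)/\log P\ge D$.

Together they give the main theorem.

*Theorem 4:* For all $L,K\ge2$, all $M,N\ge1$ and almost every channel, the DoF capacity per user of the MIMO mRC with clustered full data exchange is

$$d^*=D.$$

*Remark 1:* By Lemma 9, multiplying $M$ and $N$ by a positive integer multiplies $\mathcal P$, and hence $d^*$, by that integer. This proves, for the DoF capacity, the scaling asserted in [1, Property 1]. Also, $d^*$ is nondecreasing in $M$ and $N$, since antennas can be switched off.

We now evaluate (5) in several cases. For an integer $r\ge2$, put $\rho_0=0$ and $\rho_{p+1}=\frac1{r(1-\rho_p)}$, stopping if the value $1$ is reached. Define

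$$\mathcal R_r=\{\rho_p\}_{p}\ \cup\ \{1-\rho_p\}_{p}\ \cup\ \{\mu:\ r\mu(1-\mu)\ge1\}.$$

Then $\mathcal R_2=\{0,\frac12,1\}$ and $\mathcal R_3=\{0,\frac13,\frac12,\frac23,1\}$. For $r\ge4$, the $\rho_p$ increase to the smaller root of $r\mu(1-\mu)=1$. In all cases $\mathcal R_r$ is closed, and the endpoints $\mu<\mu'$ of each of its gaps are rational and satisfy $r\mu'(1-\mu)=1$.

*Corollary 5:* For all $L,K\ge2$,

$$d^*=\begin{cases}\min\left(M,\frac N{(L-1)K+1}\right),&\frac MN\le\frac1{(L-1)K}\\[4pt] \frac{KMN}{LKM+(K-1)N},&\frac{KM}N\in\mathcal R_L\\[4pt] \frac{MN}{N+(L-1)M},&\frac MN\in\mathcal R_K\\[4pt] \min\left(\frac{KM}{(K-1)L+1},\frac NL\right),&\frac MN\ge1-\frac1K.\end{cases} \tag{6}$$

The cut-set bound is attained if and only if $\frac MN\le\frac1{(L-1)K+1}$ or $\frac MN\ge\frac{(K-1)L+1}{KL}$.

*Proof:* We begin with upper bounds. If $M/N=\mu\in\mathcal R_K$, Lemma 12(a) gives $b\ge\mu a$ on $\mathcal P$. By (3), $M-d\ge\mu(L-1)d$.

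Next, stack the matrices of cluster $j$ into $\mathbf G_j\in\mathbb C^{KM\times N}$. Every configuration satisfies

$$\dim\mathbf G_j\mathcal V\le\sum_k\dim\mathcal B_{jk}+\dim(\mathcal V/\mathcal A_j).$$

If $KM/N=\nu\in\mathcal R_L$, Lemma 12(a) therefore gives $\nu v\le Kb+d$ on $\mathcal P$. By (3), $\nu Ld\le K(M-d)+d$.

Remark 1 lets us add antennas until a given rational ratio is reached. Using also continuity and $d^*\le M$, we obtain for all $(M,N)$, $\mu\in\mathcal R_K$ and $\nu\in\mathcal R_L$ that

$$d^*\le\frac{\max(M,\mu N)}{1+(L-1)\mu},\qquad d^*\le\frac{\max(KM,\nu N)}{L\nu+K-1}. \tag{7}$$

These include the upper bounds in the two middle lines of (6). The choices $\nu=\frac1{L-1}$ and $\mu=1-\frac1K$, with the cut-set bound, give those in the outer lines. They also show that the cut-set bound is strict between the two stated thresholds.

For the lower bounds, take a profile with $Ld\ge v$ and $b+d\ge M$, and set

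$$\lambda^{-1}=\frac{Ld-v}N+\frac{b+d}M.$$

Give this profile weight $\lambda$, give $(N,N,M)$ weight $\lambda(Ld-v)/N$, and give $(0,0,0)$ the remaining weight. The mixture satisfies (3), so $d^*\ge\lambda d$. The profiles $(N,N-KM,0)$ and $(N,0,0)$ give the second and third lines of (6).

If $N=((L-1)K+1)M$, zero-forcing at all users of the other clusters gives the profile $(LM,(L-1)M,0)$, so $d^*=M$. If $\frac MN=\frac{(K-1)L+1}{KL}$, take $\mathcal V=\mathbb C^N$ and $\mathcal A_j=\sum_k\ker\mathbf G_{jk}$. This gives the profile $(N,N-\frac NL,M-\frac NL)$, so $d^*=N/L$, as already shown in [1]. Remark 1 now yields the outer lines. ■

*Corollary 6:* If $L=2$ and $M\le N$, then

$$d^*=\min_{\mu\in\mathcal R_K}\frac{\max(M,\mu N)}{1+\mu}.$$

If $K=2$ and $2M\le N$, then

$$d^*=\min\left(M,\ \min_{\mu\in\mathcal R_L}\frac{\max(2M,\mu N)}{1+L\mu}\right).$$

In both cases, the remaining ratios are covered by the last line of (6).

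*Proof:* The upper bounds follow from (7) and $d^*\le M$. By (6), it remains to prove achievability when $M/N$, respectively $2M/N$, lies in a gap $(\mu,\mu')$ of $\mathcal R_K$, respectively $\mathcal R_L$.

For $L=2$, let $d=\min(\frac M{1+\mu},\frac{\mu'N}{1+\mu'})$. After scaling and switching off antennas, we may assume that

$$(N,M)=(d,\mu d)+(d/\mu',d)$$

with integer entries. Lemma 12(b) gives subspaces $\mathcal A_1,\mathcal A_2$ of dimension $d$ with $\dim\mathbf G_{jk}\mathcal A_j\le M-d$. Since $2d\le N$, there is a configuration with profile $(2d,d,M-d)$. Hence $d^*\ge d$.

For $K=2$, the gap $(0,\frac1L)$ is covered by the first line of (6), so let $\mu\ge\frac1L$. Put $d=\min(\frac{2M}{1+L\mu},\frac{\mu'N}{1+L\mu'})$. As before, we may assume that

$$(N,2M)=(Ld,\mu Ld)+(d/\mu',d),$$

and then $d\le M$. Lemma 12(b) gives $\mathcal V$ of dimension $Ld$ such that each $\mathbf G_j\mathcal V$ lies in a subspace $\mathcal W_j\subseteq\mathbb C^M\oplus\mathbb C^M$ of dimension $2M-d$.

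Choose $\mathcal B_{jk}$ of dimension $M-d$ in the intersection of $\mathcal W_j$ with the $k$th summand. Then $\mathcal B_{j1}\oplus\mathcal B_{j2}$ has codimension $d$ in $\mathcal W_j$. Its preimage in $\mathcal V$ thus contains a subspace $\mathcal A_j$ of codimension $d$ in $\mathcal V$. The resulting profile $(Ld,(L-1)d,M-d)$ gives $d^*\ge d$. ■

*Remark 2:* For $K\ge5$, the third line of (6) holds on the whole interval $|\frac MN-\frac12|\le\frac12\sqrt{1-4/K}$. There $d^*$ is strictly increasing in both $M$ and $N$. Thus the piecewise linearity and antenna redundancy of the bound in [1] do not hold for the DoF capacity in general.

### C. Proof of Lemma 2

Throughout, $P\ge2$, and $O(1)$ denotes a quantity bounded in terms of the downlink alone.

*1) An entropy inequality:* Let $\mathbf x\in\mathbb C^N$ be random with $\mathbb E\|\mathbf x\|^2\le P$, and let $\Gamma,W_1,\dots,W_L$ be arbitrary random variables. We claim that

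$$\Big(H(\lfloor\mathbf x\rfloor\mid\Gamma),\ \ \frac1L\sum_jH(\lfloor\mathbf x\rfloor\mid\Gamma,W_j),\ \ \frac1{LK}\sum_{j,k}H(\lfloor\mathbf G_{jk}\mathbf x\rfloor\mid\Gamma,W_j)\Big) \tag{8}$$

lies within distance $O(1)$ of $(\log P)\mathcal P$.

We use the following fact. For fixed linear maps $f$ and $g$,

$$H(\lfloor f\mathbf x\rfloor\mid\lfloor g\mathbf x\rfloor)\le\dim f(\ker g)\,\log P+O(1). \tag{9}$$

Indeed, $f\mathbf x$ is a linear function of $g\mathbf x$ and $\dim f(\ker g)$ further linear forms. Each of these forms has entropy at most $\log P+O(1)$ after rounding. The rounded values confine $f\mathbf x$ to a set of bounded diameter. Only finitely many maps, determined by the downlink, will occur below.

Attach to each vertex $u$ of the quiver a vector $\xi_u$ and a conditioning variable $\Gamma_u$:

- at $0$, take $\mathbf x$ and $\Gamma$;
- at $j$, take $\mathbf x$ and $(\Gamma,W_j)$;
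- at $(j,k)$, take $\mathbf G_{jk}\mathbf x$ and $(\Gamma,W_j)$.

Along every arrow $u\to u'$, the vector $\xi_{u'}$ is the image of $\xi_u$, and $\Gamma_{u'}$ is a function of $\Gamma_u$.

For a subspace $\mathcal U$, let $\xi/\mathcal U$ be the rounded orthogonal projection of $\xi$ onto $\mathcal U^\perp$. For configurations $X\subseteq X'$, define a vector $e(X'/X)$ by

$$e_u(X'/X)=H(\xi_u/X_u\mid\Gamma_u)-H(\xi_u/X'_u\mid\Gamma_u).$$

This vector is additive along chains of configurations. By (9),

$$e_u=H(\xi_u/X_u\mid\xi_u/X'_u,\Gamma_u)+O(1),\qquad -O(1)\le e_u\le\dim(X'_u/X_u)\log P+O(1). \tag{10}$$

Let $\mathcal Q$ be the convex hull of the dimension vectors of the subrepresentations of $X'/X$. We show, by induction on the total dimension of $X'/X$, that $e(X'/X)$ lies within $O(1)$ of $(\log P)\mathcal Q$.

By (10), we may ignore vertices outside the support of $X'/X$, and the assertion holds if the support has at most one vertex. The quiver has no oriented cycles, so $X'/X$ has a composition series with one-dimensional steps. Hence $\mathcal Q$ is full-dimensional in the coordinates of the support. It therefore suffices to prove

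$$\theta\cdot e(X'/X)\le c\log P+O(1) \tag{11}$$

for each facet inequality $\theta\cdot\beta\le c$ of $\mathcal Q$.

Suppose first that the facet contains the dimension vector of $X''/X$ for some $X\subsetneq X''\subsetneq X'$. Then $\theta$ is at most $c$ on subrepresentations of $X''/X$, and at most $0$ on those of $X'/X''$. Applying the induction hypothesis to both and adding gives (11).

Otherwise the facet lies in the segment from $0$ to the dimension vector of $X'/X$. The support then has exactly two vertices, the facet is this segment, and $c=0$. Moreover, $\theta$ is negative on every proper nonzero subrepresentation, so $X'/X$ is indecomposable. It must therefore be an isomorphism $\mathbb C\to\mathbb C$ along an arrow $u\to u'$, and (11) reads $e_u\le e_{u'}+O(1)$.

Since $X'_u/X_u\to X'_{u'}/X_{u'}$ is injective, $\xi_u$ modulo $X_u$ is a linear function of $\xi_u$ modulo $X'_u$ and $\xi_{u'}$ modulo $X_{u'}$. Also, $\xi_{u'}$ modulo $X'_{u'}$ is a linear function of $\xi_u$ modulo $X'_u$. Thus (9) and (10) give

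$$e_u\le H(\xi_{u'}/X_{u'}\mid\xi_u/X'_u,\Gamma_u)+O(1)\le H(\xi_{u'}/X_{u'}\mid\xi_{u'}/X'_{u'},\Gamma_{u'})+O(1)=e_{u'}+O(1).$$

This completes the induction. Taking $X=0$ and $X'$ equal to the whole downlink, and averaging coordinates, proves the claim about (8).

*2) Application to a code:* Fix an achievable rate tuple. Take a code whose length $T$ is so large that all Fano terms are at most one bit per channel use. Fix $k_0$, and put

$$W^0=(W_{1k_0},\dots,W_{Lk_0}),\qquad W_j=(W_{j1},\dots,W_{jK}).$$

Let $\mathbf y(t)$ collect all downlink outputs at time $t$, and let

$$\Gamma(t)=\big(W^0,\ (\lfloor\mathbf x(\tau)\rfloor,\mathbf y(\tau))_{\tau<t}\big).$$

Apply part 1 with $t$ uniform on $\{1,\dots,T\}$, $\mathbf x=\mathbf x(t)$ and $\Gamma=(t,\Gamma(t))$. Denote the individual entropies in (8) by $e_0$, $e_j$ and $e_{jk}$.

For any set $W'$ of messages,

$$I(W';\mathbf y(t)\mid\lfloor\mathbf x(t)\rfloor,\Gamma(t))=O(1).$$

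The reason is that, given $\lfloor\mathbf x(t)\rfloor$, the output is a known vector plus a bounded vector plus fresh Gaussian noise. By the chain rule,

$$I(W';\Gamma(T+1)\mid W^0)=\sum_tI(W';\lfloor\mathbf x(t)\rfloor\mid\Gamma(t))+T\cdot O(1).$$

All messages can be decoded from $\Gamma(T+1)$, since it contains everything known to the users $(j,k_0)$. Apply Fano's inequality with $W'=W_j$, and then with $W'$ equal to all messages. This gives

$$e_0-e_j=C_{jk_0}+O(1),\qquad e_0\ge\sum_jC_{jk_0}-O(1). \tag{12}$$

At user $(j,k)$, Fano's inequality gives

$$C_{jk}\le\frac1T\sum_t\big[h(\mathbf y_{jk}(t))-h(\mathbf y_{jk}(t)\mid\Gamma(t),W_j)\big]+1\le M\log P-e_{jk}+O(1). \tag{13}$$

The last step uses the Gaussian bound on the first term and

$$h(\mathbf y_{jk}\mid\Gamma,W_j)\ge h(\mathbf z_{jk})+H(\lfloor\mathbf G_{jk}\mathbf x\rfloor\mid\Gamma,W_j)-H(\lfloor\mathbf G_{jk}\mathbf x\rfloor\mid\mathbf y_{jk}).$$

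The final entropy is $O(1)$ because $\lfloor\mathbf G_{jk}\mathbf x\rfloor-\lfloor\mathbf y_{jk}\rfloor$ has bounded second moment.

Let $C$ be the mean of the $C_{jk}$, and let $(\bar v,\bar a,\bar b)$ be the average of (8) over $k_0$. By convexity, this triple is within $O(1)$ of $(\log P)\mathcal P$. By (12) and (13),

$$\bar v-\bar a=C+O(1),\qquad LC\le\bar v+O(1),\qquad \bar b+C\le M\log P+O(1).$$

After division by $\log P$, every limit point as $P\to\infty$ is feasible in (5). This proves Lemma 2. ■

### D. Proof of Lemma 3

*1) From dimensions to degrees:* Take a rational maximizer of (5). By Lemma 10(b), it is the mean of the profiles of a chain of configurations

$$X(1)\supseteq X(2)\supseteq\dots\supseteq X(n).$$

The subspaces of $X(\ell)$ have dimensions $v_\ell,a_\ell,b_\ell$, which do not depend on $j$, $k$ or the generic downlink. Put

$$d_\ell=v_\ell-a_\ell,\qquad\kappa_\ell=v_\ell-Ld_\ell,\qquad\eta_\ell=M-b_\ell-d_\ell.$$

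Then $\sum_\ell d_\ell=nD$, $\sum_\ell\kappa_\ell\ge0$ and $\sum_\ell\eta_\ell\ge0$. By Lemma 10(c), $\kappa_\ell^+$ is nonincreasing and $\eta_\ell^+$ is nondecreasing in $\ell$.

Set $\kappa_{n+1}=\eta_0=0$. For $0\le\tau\le n$, we have

$$\sum_{\ell=1}^{\tau}\kappa_\ell\ge\tau\kappa_{\tau+1},\qquad\sum_{\ell=1}^{\tau}\eta_{n+1-\ell}\ge\tau\eta_{n-\tau}. \tag{14}$$

For the first inequality, if $\kappa_{\tau+1}>0$, then each term on the left is at least $\kappa_{\tau+1}$. Otherwise all terms after the $\tau$th are nonpositive, so the left side is at least $\sum_{\ell=1}^n\kappa_\ell\ge0$. The second inequality follows in the same way.

Define $\hat v_m=\#\{\ell:v_\ell\ge m\}$ and $\hat a_m=\#\{\ell:a_\ell\ge m\}$ for $1\le m\le N$, and $\hat b_m=\#\{\ell:b_\ell\ge m\}$ for $1\le m\le M$. For any list $c$ of integers in $[0,n]$, write

$$\sigma_\tau(c)=\sum_{m:\,c_m\le\tau}c_m=\sum_{\ell=1}^\tau\big(\#\{m:c_m\ge\ell\}-\#\{m:c_m\ge\tau+1\}\big).$$

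In this notation, (14) becomes

$$L\big(\sigma_\tau(\hat v)-\sigma_\tau(\hat a)\big)\le\sigma_\tau(\hat v), \tag{15a}$$

$$\sigma_\tau(n-\hat a)\le\sigma_\tau(n-\hat v)+\sigma_\tau(n-\hat b). \tag{15b}$$

*2) A scheme for a formal channel:* Say that a matrix has *type* $(c,f)$ if its $(m,m')$ entry is a polynomial in $z$ of degree at most $c_m-f_{m'}$, and is zero when this number is negative. Let $\boldsymbol\Lambda_j$, $\mathbf Q_j$ and $\mathbf F_{jk}$ have types $(\hat v,\hat v)$, $(\hat v,\hat a)$ and $(\hat b,\hat a)$, respectively. Take all their coefficients to be independent indeterminates $w=(w_1,\dots,w_p)$. Since $\hat a_m\le\hat v_m$, we have $\det\mathbf Q_j\ne0$. Define

$$\boldsymbol\Psi_{jk}=\mathbf F_{jk}\mathbf Q_j^{-1}\boldsymbol\Lambda_j. \tag{16}$$

We work in the field $\mathbb F=\mathbb Q(w,z)$, which has basis $1,z,\dots,z^{n-1}$ over the subfield $\mathbb K=\mathbb Q(w,z^n)$. Let $\Pi(c)$ be the $\mathbb K$-space of vectors whose $m$th entry lies in the span of $1,z,\dots,z^{c_m-1}$. A matrix of type $(c,f)$ maps $\Pi(f)$ into $\Pi(c)$. We claim that the maps

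$$\Pi(\hat v)\oplus\Pi(\hat a)^L\to\Pi(\hat v)^L,\qquad(\mathbf s,\mathbf p_1,\dots,\mathbf p_L)\mapsto(\boldsymbol\Lambda_j\mathbf s+\mathbf Q_j\mathbf p_j)_j, \tag{17a}$$

$$\Pi(n-\hat v)\oplus\Pi(n-\hat b)\to\Pi(n-\hat a),\qquad(\mathbf p,\mathbf p')\mapsto\mathbf Q_j^T\mathbf p+\mathbf F_{jk}^T\mathbf p' \tag{17b}$$

are onto. Both have the form required in Lemma 11, and we check its hypothesis.

For (17a), take a set of rows. Let $\tau_j$ be the largest size of a chosen row in block $j$, or $0$ if there is none, and let $\tau=\max_j\tau_j$. The rows have total size at most $\sum_j\sigma_{\tau_j}(\hat v)$. Their neighboring columns have total size $\sigma_\tau(\hat v)+\sum_j\sigma_{\tau_j}(\hat a)$. The required inequality follows from (15a) and $\sigma_{\tau_j}(\hat v)\le\sigma_\tau(\hat v)$. For (17b), it follows from (15b), with $\tau$ the largest size of a chosen row.

Pair two vectors over $\mathbb F$ by taking the coefficient of $z^{n-1}$ in their dot product, expanded in the above basis. This $\mathbb K$-bilinear pairing is nondegenerate. The annihilator of $\Pi(c)$ is $\Pi(n-c)$, and the adjoint of a matrix over $\mathbb F$ is its transpose. Taking annihilators in (17b) gives, for $\mathbf p\in\mathbb F^N$,

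$$\mathbf Q_j\mathbf p\in\Pi(\hat v)\ \text{ and }\ \mathbf F_{jk}\mathbf p\in\Pi(\hat b)\quad\Longleftrightarrow\quad\mathbf p\in\Pi(\hat a).$$

Hence $\mathbf F_{jk}\mathbf Q_j^{-1}$ induces an injection

$$\mathcal C_j:=\Pi(\hat v)/\mathbf Q_j\Pi(\hat a)\ \longrightarrow\ \mathbb F^M/\Pi(\hat b).$$

The space $\mathcal C_j$ has dimension $\sum_m(\hat v_m-\hat a_m)=nD$, and we identify it with $\mathbb K^{nD}$. Let $S_{jk}:\mathbb F^M\to\mathbb K^{nD}$ be reduction modulo $\Pi(\hat b)$, followed by a left inverse of this injection.

By (17a), the map $\Pi(\hat v)\to\bigoplus_j\mathcal C_j$ induced by the $\boldsymbol\Lambda_j$ is onto. Let $E_j:\mathbb K^{nD}\to\Pi(\hat v)\subseteq\mathbb F^N$ be the components of a right inverse. These $\mathbb K$-linear maps and their adjoints satisfy

$$S_{jk}\boldsymbol\Psi_{jk}E_{j'}=\delta_{jj'}\mathbf I,\qquad E_{j'}^*\boldsymbol\Psi_{jk}^TS_{jk}^*=\delta_{jj'}\mathbf I. \tag{18}$$

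*3) Passing to the actual channel:* Every generic downlink can be written as

$$\mathbf G_{jk}=\mathbf U_{jk}\boldsymbol\Psi_{jk}(\omega)\mathbf U_0, \tag{19}$$

with invertible $\mathbf U_0,\mathbf U_{jk}$ and a complex value $\omega$ of $(w,z)$. To see this, choose constant invertible matrices such that, for every $\ell$:

- $\mathbf U_0$ maps $\mathcal V(\ell)$ onto the span of the first $v_\ell$ unit vectors;
- the first $a_\ell$ columns of $\mathbf Q_j$ span $\mathbf U_0\mathcal A_j(\ell)$;
- the first $b_\ell$ columns of $\mathbf U_{jk}$ span $\mathcal B_{jk}(\ell)$.

Put $\boldsymbol\Lambda_j=\mathbf I$ and $\mathbf F_{jk}=\mathbf U_{jk}^{-1}\mathbf G_{jk}\mathbf U_0^{-1}\mathbf Q_j$. The inclusions (2) give the zeros required by the types.

The right side of (19) is therefore a dominant rational function of $(\mathbf U_0,\{\mathbf U_{jk}\},\omega)$. It is a submersion on a nonempty Zariski-open set, whose image contains all generic downlinks. A submersion is locally a projection, so by Fubini's theorem a subset of this image with null preimage is null. Consequently, almost every downlink has a representation (19) in which $\omega$ satisfies Lemma 8. Fix such a representation, and likewise one for the matrices $\mathbf H_{jk}^T$.

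Fix an integer $s$. A *data symbol* is a vector of $nD$ polynomials in $w_1,\dots,w_p,z^n$. Each has degree less than $s$ in each of these $p+1$ quantities, and has coefficients in $\{0,\dots,q-1\}$. A symbol thus carries $nDs^{p+1}\log q$ bits.

Each $E_j$ is multiplication by a fixed matrix over $\mathbb F$. To deliver symbols $\mathbf u_1,\dots,\mathbf u_L$ to the respective clusters, the relay sends

$$\mathbf x=\frac{c_1\sqrt P}{q}\,\mathbf U_0^{-1}\sum_j(E_j\mathbf u_j)(\omega).$$

The constant $c_1>0$ is independent of $P$ and $q$, and is small enough to meet the power constraint.

Let $\Delta\in\mathbb Z[w,z]$ be a common denominator of the entries of all $\boldsymbol\Psi_{jk}E_{j'}$. User $(j,k)$ multiplies its output by $\Delta(\omega)\mathbf U_{jk}^{-1}$. Each resulting entry is $c_1\sqrt P\,f(\omega)/q$ plus Gaussian noise of fixed variance, where $f$ is an entry of $\Delta\boldsymbol\Psi_{jk}\sum_{j'}E_{j'}\mathbf u_{j'}$. The polynomial $f$ has integer coefficients of size $O(q)$. It is supported on a fixed set of

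$$m_s=(s+c_0)^p(ns+c_0)$$

monomials, where $c_0$ does not depend on $s$.

Take $q=\lfloor P^{1/(m_s+1)}\rfloor$. By Lemma 8, distinct polynomials give received points whose distance is at least a constant times

$$\sqrt P\,q^{-1}q^{-(m_s-2)/2-1/4}\ \ge\ q^{1/4}.$$

Hence the user recovers every $f$ as a formal polynomial, with error probability tending to zero as $P\to\infty$. It divides by $\Delta$ and applies $S_{jk}$. By (18), the result is $\mathbf u_j$.

*4) Uplink and network coding:* In the uplink, user $(j,k)$ modulates $S_{jk}^*\mathbf u_{jk}$ in the same way, using the transpose of the representation of $\mathbf H_{jk}^T$. We take $c_0$ large enough for both links. The same distance argument lets the relay recover $\sum_{j,k}\boldsymbol\Psi_{jk}^TS_{jk}^*\mathbf u_{jk}$. By (18), applying $E_j^*$ gives $\sum_k\mathbf u_{jk}$ for each cluster $j$.

A round consists of $K-1$ channel uses and carries one symbol per user. In the $l$th use, only users $l$ and $K$ of each cluster transmit. The relay multicasts $\mathbf u_{jl}+\mathbf u_{jK}$, with coefficients reduced modulo $q$, in the next downlink use. From these $K-1$ sums and its own symbol, each user obtains all symbols of its cluster.

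A round can fail only if one of its noise samples reaches half the minimum distance. These events are independent across rounds, and their probability tends to zero with $P$. By the Gilbert–Varshamov bound, an outer code of relative rate $1-o(1)$ for each message then makes the block error probability vanish with the block length. Therefore

$$\liminf_{P\to\infty}\frac{C(P)}{\log P}\ge\frac{nDs^{p+1}}{m_s+1}.$$

The right side tends to $D$ as $s\to\infty$, which proves Lemma 3. ■

## V. Conclusion

We determined the DoF capacity of the MIMO mRC with clustered full data exchange for every $(L,K,M,N)$ and almost every constant channel. It is given by the linear program (5), which we solved in closed form for $L=2$, for $K=2$, and on several ranges of the antenna ratio for general $L$ and $K$. The users in our scheme do not adapt to their past outputs, so feedback does not increase the DoF.

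The scheme is asymptotic and relies on exact channel knowledge. We have not determined the best DoF of linear beamforming alone. That question, and the performance at finite signal-to-noise ratio, remain open.

## Appendix A
## Some Useful Lemmas

For a quiver without oriented cycles, the Euler form on dimension vectors is

$$\langle\beta,\gamma\rangle=\sum_u\beta_u\gamma_u-\sum_{u\to u'}\beta_u\gamma_{u'}.$$

Write $\beta\hookrightarrow\alpha$ if every complex representation of dimension $\alpha$ has a subrepresentation of dimension $\beta$. The first two lemmas are published results.

*Lemma 7 (Schofield [13, Theorems 3.3 and 5.4]):* The dimension vectors of the subrepresentations of a generic representation of dimension $\alpha$ are exactly the $\beta\hookrightarrow\alpha$. Moreover, the following are equivalent:

1. $\beta\hookrightarrow\beta+\gamma$.
2. $\mathrm{Ext}^1(X,Y)=0$ for some representations $X,Y$ of dimensions $\beta,\gamma$.
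3. $\langle\beta',\gamma\rangle\ge0$ for all $\beta'\hookrightarrow\beta$.
4. $\langle\beta,\gamma-\gamma'\rangle\ge0$ for all $\gamma'\hookrightarrow\gamma$.

*Lemma 8 (Kleinbock [20, Theorem 1.1], applied to monomials):* Almost every $\omega\in\mathbb C^{p+1}$ has the following property. For each set of $m\ge2$ monomials containing $1$, and each $\epsilon>0$, there is $c>0$ such that

$$|f(\omega)|\ge c\,B^{-(m-2)/2-\epsilon}$$

for every nonzero integer combination $f$ of these monomials whose coefficients are at most $B$ in absolute value. In particular, no nonzero integer polynomial vanishes at $\omega$.

*Lemma 9:* For a positive integer $q$, $\mathrm{conv}\{\beta:\beta\hookrightarrow q\alpha\}=q\,\mathrm{conv}\{\beta:\beta\hookrightarrow\alpha\}$.

*Proof:* Taking direct sums in condition 2 of Lemma 7 shows that $\beta\hookrightarrow\alpha$ implies $q\beta\hookrightarrow q\alpha$. Conversely, let $\beta\hookrightarrow q\alpha$, and let $R$ be generic of dimension $\alpha$. Then $R^{\oplus q}$ has a subrepresentation of dimension $\beta$. Intersecting it with $R\subset R^{\oplus2}\subset\cdots$ expresses $\beta$ as a sum of $q$ dimension vectors of subrepresentations of $R$. ■

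For the quiver of Subsection IV-A, call a dimension vector *symmetric* if it is constant over the vertices $j$ and over the vertices $(j,k)$. We identify it with its profile. The lattice argument below is standard for polytopes of subrepresentations; see [21].

*Lemma 10:* Let $R$ be generic of symmetric dimension $\alpha$, and let $\mathcal P(\alpha)$ be the convex hull of the profiles of its subrepresentations.

(a) $\mathcal P(\alpha)=\mathrm{conv}\,\mathcal S(\alpha)$. Each extreme point is the profile of exactly one subrepresentation, whose dimension vector is symmetric. We call these subrepresentations *extreme*.

(b) Each rational point of $\mathcal P(\alpha)$ is the mean of the profiles of a chain of extreme subrepresentations, with repetitions allowed. These profiles can be chosen independently of $R$.

(c) Parts (a) and (b) apply to a generic downlink, with $\alpha=(N,N,M)$. Its extreme configurations satisfy

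$$\dim\bigcap_j\mathcal A_j=(v-Ld)^+,\qquad\dim\frac{\mathbb C^M}{\mathbf G_{jk}\mathcal V+\mathcal B_{jk}}=(M-b-d)^+.$$

*Proof:* (a) Let $F$ be a face of $\mathcal P(\alpha)$. The profiles of $X+X'$ and $X\cap X'$ have the same sum as those of $X$ and $X'$. Hence the subrepresentations with profile in $F$ are closed under sums, and there is a largest one, $X_F$.

The set $\{\beta:\beta\hookrightarrow\alpha\}$ is invariant under permutations of clusters and of users within a cluster. The dimension vector of $X_F$ is its largest member with profile in $F$, and so is symmetric. The profile of $X_F$ uniquely maximizes $v+a+b$ on $F$, and so is an extreme point. If $F$ is a single point, any subrepresentation with that profile has the same total dimension as $X_F$, and hence equals it.

It remains to show that $\mathcal S(\alpha)$ is the set of symmetric $\beta\hookrightarrow\alpha$. We use induction on $\alpha$. For symmetric $\beta\ne\alpha$, the Euler form $\langle\beta',\alpha-\beta\rangle$ equals (4) evaluated at the profile of $\beta'$. Its minimum over $\beta'\hookrightarrow\beta$ is attained at an extreme point of $\mathcal P(\beta)$, and thus at a symmetric $\beta'$. Condition 3 of Lemma 7 therefore reduces to Definition 1.

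(b) Let $F$ be the smallest face containing the given point, and use induction on $\dim F$. If $\dim F>0$, extend the segment from the profile of $X_F$ through the point until it meets a proper face of $F$. The point of intersection is rational, and its chain lies inside $X_F$. Place $X_F$ on top of that chain and clear the denominators of the weights.

(c) A generic representation of dimension $(N,N,M)$ has invertible maps $j\to0$, so it is isomorphic to a downlink. This gives the first statement.

Now fix an extreme point. The pairs consisting of a downlink and a configuration with these symmetric dimensions form a vector bundle over the irreducible variety of subspace families $(\mathcal V,\{\mathcal A_j\},\{\mathcal B_{jk}\})$ with $\mathcal A_j\subseteq\mathcal V$. On a dense open subset of this bundle, the maps

$$\mathcal V\to\bigoplus_j\mathcal V/\mathcal A_j,\qquad\mathcal V/\mathcal A_j\to\mathbb C^M/\mathcal B_{jk}$$

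have maximal rank. The bundle projects onto the space of downlinks, so a generic downlink has a configuration in this open subset. By uniqueness, it is the extreme configuration. The two formulas are the dimensions of the kernel of the first map and the cokernel of the second. ■

*Lemma 11:* Give each row $r$ of a matrix $\boldsymbol\Phi$ an integer size $c_r\ge0$, and each column $i$ an integer size $f_i\ge0$. Declare some pairs $(r,i)$ with $f_i\le c_r$ to be neighbors. For these pairs, let $\Phi_{ri}$ be polynomials of degree $c_r-f_i$ with independent indeterminate coefficients, and let all other entries be zero. Suppose that the total size of any set of rows is at most the total size of its neighboring columns. Then $\boldsymbol\Phi:\Pi(f)\to\Pi(c)$ is onto.

*Proof:* Surjectivity is the nonvanishing of a minor, so one complex choice of the coefficients suffices. By the max-flow min-cut theorem, there are integers $\varphi_{ri}\ge0$, supported on neighboring pairs, with

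$$\sum_i\varphi_{ri}=c_r,\qquad\sum_r\varphi_{ri}\le f_i.$$

By shifting flow around cycles, we may assume that the support is a forest. Set all entries outside this forest to zero, discard isolated vertices, and root each tree at a row.

We assign sets of complex numbers, working down from the roots. Row $r$ receives a set $Z_r$ of size $c_r$, partitioned into sets $Z_{ri}$ of sizes $\varphi_{ri}$. A column $i$ with parent $r$ receives a set $Z_i$ of size $f_i$ with $Z_{ri}\subseteq Z_i\subseteq Z_r$. For the children $r'$ of $i$, choose the $Z_{r'i}$ as disjoint subsets of $Z_i\setminus Z_{ri}$, and extend each to a set $Z_{r'}$. Put

$$\Phi_{ri}=\prod_{\zeta\in Z_r\setminus Z_i}(z-\zeta),\qquad\Phi_{r'i}=1.$$

Require the $i$th input polynomial $u_i$ to vanish at those points of $Z_i$ that lie in neither $Z_{ri}$ nor any $Z_{r'i}$. The restricted domain has dimension $\sum_{r,i}\varphi_{ri}=\sum_rc_r$. It thus suffices to show that $\boldsymbol\Phi\mathbf u=\mathbf0$ forces $\mathbf u=\mathbf0$ on this domain.

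First, working upward, we show that $u_i$ vanishes on $Z_{r'i}$ for each child $r'$ of $i$. If the corresponding statement holds for every child $i'$ of $r'$, then $\Phi_{r'i'}u_{i'}$ vanishes on $Z_{r'}\setminus Z_{r'i'}$. Evaluating row $r'$ on $Z_{r'i}$ leaves only $u_i$, which must therefore vanish there.

Next, work downward. Suppose that $r$ is a root, or that the input of its parent is zero. For each child $i$, evaluating row $r$ on $Z_{ri}$ shows that $u_i$ vanishes there too. Then $u_i$ has $f_i$ zeros and degree less than $f_i$, so $u_i=0$. ■

The last lemma belongs to the known theory of star quivers (compare [15]). We include a proof for completeness.

*Lemma 12:* Let $\mathbf A_1,\dots,\mathbf A_r$ be generic $m\times n$ matrices.

(a) If $m/n\in\mathcal R_r$, then $\frac1r\sum_k\dim\mathbf A_k\mathcal U\ge\frac mn\dim\mathcal U$ for every subspace $\mathcal U\subseteq\mathbb C^n$.

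(b) Suppose that $(n,m)=(n_1,m_1)+(n_2,m_2)$, where $m_1/n_1<m_2/n_2$ are the endpoints of a gap of $\mathcal R_r$. Then some $\mathcal U$ of dimension $n_1$ has $\dim\mathbf A_k\mathcal U\le m_1$ for all $k$.

*Proof:* Use the quiver with one source and $r$ sinks. Call $m/n$ *balanced* if the conclusion of (a) holds. By Lemma 9, this depends only on the ratio.

Let $\beta=(n_1;m_1,\dots,m_1)$ and $\gamma=(n_2;m_2,\dots,m_2)$ have ratios $\mu$ and $\mu'$ with $r\mu'(1-\mu)=1$. For any $\delta=(n';m'_1,\dots,m'_r)$,

$$\langle\delta,\gamma\rangle=m_2\Big(\sum_km'_k-r\mu n'\Big),\qquad\langle\beta,\delta\rangle=(n_1-m_1)\Big(r\mu'n'-\sum_km'_k\Big).$$

By conditions 3 and 4 of Lemma 7, $\mu$ is balanced if and only if $\beta\hookrightarrow\beta+\gamma$, and this holds if and only if $\mu'$ is balanced. The ratios $0$ and $1$ are balanced, and hence so are all $\rho_p$ and $1-\rho_p$. This also proves (b).

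Finally, let $rm(n-m)\ge n^2$, and suppose that (a) fails. Consider the subrepresentations maximizing $\frac mn n'-\frac1r\sum_km'_k$. As in Lemma 10, the largest of them has a symmetric dimension vector $\beta=(xn;ym,\dots,ym)$, and here $0\le y<x\le1$. With $\alpha=(n;m,\dots,m)$,

$$\begin{aligned}\langle\beta,\alpha-\beta\rangle&=x(1-x)n^2+ry(1-y)m^2-rx(1-y)nm\\&<x(1-y)(n^2+rm^2-rnm)\le0.\end{aligned}$$

This contradicts condition 3 of Lemma 7. ■
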